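\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{S^{d-1}}
\newcommand{\vol}{\textnormal{vol}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}

\title[Caps and sections of a floating body]{On the determination of a floating body by its caps and sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Floating bodies, Ulam's problem, Barker--Larman problem, equichordal bodies}

\begin{abstract}
We prove that a convex body in $\R^3$ is determined by the volumes of the caps and the areas of the sections cut from it by the planes tangent to one interior sphere. In connection with Ulam's Problem 19, we show in all dimensions that only balls float in equilibrium in every orientation at infinitely many densities, and we answer a question of Ryabogin on equichordal sections.
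\end{abstract}

\maketitle

\section{Introduction}

A convex body $K\subset\R^d$ of uniform density ${\mathcal D}\in(0,1)$, placed in water of density $1$, sinks until a part of volume $\delta={\mathcal D}\,\vol_d(K)$ is under the surface. It is in equilibrium when the centers of mass of this part and of the whole body lie on one vertical line. Problem 19 of the Scottish Book \cite{M}, due to Ulam, is the following: {\it is the ball the only body for which every orientation is an equilibrium?}

For ${\mathcal D}=\frac12$ the answer is affirmative for centrally-symmetric bodies, by results of Schneider \cite{Sch} and Falconer \cite{Fa}. It is negative in general, as was shown by Auerbach \cite{A} for $d=2$ and by Ryabogin \cite{R2} for $d\ge3$. For other densities Wegner found planar counterexamples \cite{Weg1}, \cite{Weg2}, and formal series solutions in $\R^3$, \cite{Weg3}.

Behind Ulam's problem there is a question of uniqueness: which measurements along a $(d-1)$-parameter family of non-central hyperplanes determine a convex body? Barker and Larman \cite{BL} asked whether the volumes of the sections by the hyperplanes tangent to an interior ball suffice. They do for polytopes \cite{Y}, but counterexamples in $\R^4$ have recently appeared, \cite{H1}, \cite{H2}; see \cite{YZ} for results that use two discs in the plane. Kurusa and \'Odor \cite{KO1} added the volumes of the caps to the data. They proved that a convex body which has the same sections and caps as a given concentric ball is that ball.

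Our main result is that, in the dimension of Ulam's problem, these data determine {\it every} convex body. No smoothness, symmetry or closeness of the bodies is assumed.

\begin{theorem}\label{T1}
Let $2\le d\le4$, and let $K,K'\subset\R^d$ be convex bodies containing the unit ball $B$ in their interiors. Assume that every hyperplane $H$ tangent to $B$ cuts off caps of equal volumes from $K$ and $K'$. Assume also that one of the following conditions holds for all such $H$:
\begin{enumerate}
\item[(a)] $\vol_{d-1}(K\cap H)=\vol_{d-1}(K'\cap H)$;
\item[(b)] the centers of mass of the two caps are equally distant from $H$.
\end{enumerate}
Then $K=K'$.
\end{theorem}

In the language of hydrostatics, let a solid be turned about a marked interior point held at a fixed height above the water, the height being less than the distance from the point to the boundary. Then the displaced volume and the area of the water plane, as functions of the orientation, determine the solid.

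The identity behind Theorem \ref{T1} holds in all dimensions, and it has the following consequence for Ulam's problem. The terms are defined in Section \ref{S2}.

\begin{theorem}\label{T2}
Let $d\ge2$, let $K\subset\R^d$ be a convex body and let $\delta\in(0,\vol_d(K))$. If the surface of centers is a sphere and all cutting hyperplanes are at the same distance from some point, then $K$ is a Euclidean ball.
\end{theorem}

The first hypothesis holds whenever $K$ floats in equilibrium in every orientation. Thus, when a non-spherical solution of Ulam's problem rolls, none of its points stays at a constant height. Bodies whose cutting hyperplanes are tangent to a sphere were studied earlier in \cite{KO2}; see also \cite[pgs. 19-20]{CFG}. Note that no comparison with a given ball is assumed in Theorem \ref{T2}, and that the two spheres need not be concentric.

\begin{corollary}\label{C1}
Let $d\ge2$. A convex body in $\R^d$ that floats in equilibrium in every orientation for infinitely many densities is a Euclidean ball.
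\end{corollary}

This was proved in \cite[Corollary 2]{R} for densities tending to zero, under an additional assumption on the floating bodies. For $d=2$ no fixed finite number of densities is enough, since Wegner's bodies with $n$-fold symmetry float at $n-2$ densities, \cite{Weg1}, \cite{Weg2}.

A convex set of dimension $d-1$ is called {\it $(d+1)$-equichordal} if $\rho_+^{d+1}+\rho_-^{d+1}$ is the same for all chords through its center of mass, where $\rho_\pm$ are the lengths of the two parts of the chord. Ryabogin proposed this property of the cutting sections as a route to counterexamples for ${\mathcal D}\ne\frac12$, and asked in \cite[Problem 1]{R} whether a body other than a ball can have it. He excluded bodies of revolution in \cite{R1}; for chords of constant length see \cite{JJM}. We answer the question in full.

\begin{theorem}\label{T3}
Let $d\ge3$, let $K\subset\R^d$ be a convex body and let $\delta\in(0,\vol_d(K))$. If all cutting sections of $K$ are $(d+1)$-equichordal, then $K$ is a Euclidean ball.
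\end{theorem}

The proof of Theorem \ref{T1} uses the fact that superpositions of caps tangent to a sphere solve a wave equation. This link between small circles and the de Sitter space is known, see for instance \cite{N}. Our point is that the boundary of a convex body is space-like for this equation. This allows us to build, from the difference of two bodies, a superposition of caps that has opposite signs on their boundaries. As in Lutwak's approach \cite{Lu} to the Busemann--Petty problem, the argument rests on the positivity of a kernel, and the positivity is lost in dimension five.

We do not decide Ulam's problem for any single density, and we do not know the answer to

\begin{problem}
Does Theorem \ref{T1} hold for $d\ge5$?
\end{problem}

The paper is organized in the following way. Section \ref{S2} contains the definitions and the statements about the wave equation, which are proved in Section \ref{S3}. Theorems \ref{T1}, \ref{T2} and Corollary \ref{C1} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. One auxiliary lemma is left for the Appendix.

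\section{Notation, basic definitions and the wave equation}\label{S2}

\subsection{Notation and basic definitions}
A convex body is a compact convex set with non-empty interior. We write $\rho_K$ for the radial function of $K$ and $\cC(\cdot)$ for the center of mass. The symbol $z_+^1$ stands for $\max(z,0)$, and $z_+^0$ for the indicator of $\{z>0\}$. For $\xi\in\Sp$ and $t\in\R$ put
$$
V_K(\xi,t)=\int_K(x\cdot\xi-t)_+^0\,dx,\qquad W_K(\xi,t)=\int_K(x\cdot\xi-t)_+^1\,dx,
$$
and let $A_K(\xi,t)=\vol_{d-1}(K\cap\{x\cdot\xi=t\})$. As long as the hyperplane meets the interior of $K$, these functions are continuous and
\begin{equation}\label{WVA}
\partial_tW_K=-V_K,\qquad \partial_tV_K=-A_K.
\end{equation}

\begin{definition}
Let $\delta\in(0,\vol_d(K))$, and define $t(\xi)=t(\xi,\delta)$ by $V_K(\xi,t(\xi))=\delta$. We call $H(\xi)=\{x\cdot\xi=t(\xi)\}$ the cutting hyperplane and $K\cap H(\xi)$ the cutting section. The points $\cC(\xi)=\cC(K\cap\{x\cdot\xi\ge t(\xi)\})$, $\xi\in\Sp$, form the surface of centers. The body floats in equilibrium in every orientation at the level $\delta$ if $\cC(\xi)-\cC(K)$ is parallel to $\xi$ for all $\xi$.
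\end{definition}

Put $m(\xi)=\cC(K\cap H(\xi))$ and
$$
\Phi(\xi)=\Phi(\xi,\delta)=\delta\,\xi\cdot\cC(\xi)=W_K(\xi,t(\xi))+\delta\,t(\xi).
$$
Extend $t$ and $\Phi$ to $\R^d\setminus\{0\}$ as functions of $\xi$ homogeneous of degree one. Differentiation of the integrals gives $\partial_\delta\Phi=t$ and the three theorems of Dupin (cf. \cite[Section 2.2]{R}) in the form
\begin{equation}\label{Dupin}
\nabla\Phi=\delta\,\cC(\xi),\quad \nabla t=m(\xi),\quad
D^2\Phi|_{\xi^\perp}=\int\limits_{K\cap H(\xi)}(x-m)\otimes(x-m)\,dx
\end{equation}
for $\xi\in\Sp$. The function $\Phi/\delta$ is the support function of the convex body bounded by the surface of centers. Hence this surface is a sphere if and only if $\Phi(\xi)=a+z\cdot\xi$ on $\Sp$ for some $a\in\R$, $z\in\R^d$. If $\cC(K)=0$, then $K$ floats in equilibrium in every orientation if and only if $\Phi$ is constant on $\Sp$.

Let the origin be interior to $K$. We use two classical facts, which express the injectivity of the hemispherical transform on odd functions and of the cosine transform on even functions, \cite{Sch}, \cite[Section 3.4]{Gr}:
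\begin{enumerate}
\item[(F1)] if $V_K(\xi,0)$ is constant, then $K=-K$;
\item[(F2)] if $K=-K$ and $W_K(\xi,0)$ is constant, then $K$ is a ball.
\end{enumerate}
The next lemma is also standard. Its proof is in the Appendix.

\begin{lemma}\label{Lumb}
Let $d\ge3$, and let $h$ be homogeneous of degree one, with a locally Lipschitz gradient on $\R^d\setminus\{0\}$. If $D^2h(\xi)|_{\xi^\perp}$ is a multiple of the identity for almost every $\xi\in\Sp$, then $h(\xi)=a|\xi|+z\cdot\xi$.
\end{lemma}

\subsection{The wave equation for caps}
We identify $\{|x|>1\}$ with the cylinder $(0,\frac\pi2)\times\Sp$ by
$$
x=\frac{\theta}{\cos\alpha},\qquad 0<\alpha<\frac\pi2,\quad\theta\in\Sp.
$$
On the cylinder, $\nabla$ and $\Delta$ act in $\theta$, and $\iint$ is the integral with respect to $d\alpha\,d\theta$. Distances on $\Sp$ are geodesic. If $B$ lies in the interior of $K$, then $\partial K$ is the graph of $\alpha_K=\arccos(1/\rho_K)$.

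\begin{lemma}\label{Llip}
If $B\subset\kappa K$ and $0<\kappa<1$, then $\alpha_K$ is Lipschitz with constant $\kappa$.
\end{lemma}

Fix $s\in\{0,1\}$ and put
$$
p=s+\frac{d-2}2,\qquad q(\alpha)=\frac{p(p+1)}{\sin^2\alpha}\ge0,\qquad \omega(\alpha)=\frac{\sin^p\alpha}{\cos^{d+s}\alpha},
$$
$$
\Lambda=\Big(-\Delta+\frac{(d-2)^2}4\Big)^{1/2},\qquad \cL=\partial_\alpha^2+\Lambda^2-q(\alpha).
$$
On spherical harmonics of degree $k$ the operator $\Lambda$ is multiplication by $k+\frac{d-2}2$, and $\cL$ becomes $\cL_k=\partial_\alpha^2+(k+\frac{d-2}2)^2-q$. For a function $u$ on the cylinder we write
$$
F[u](x)=\sin^p\alpha\,\cos^{-s}\alpha\;u(\alpha,\theta).
$$

\begin{lemma}\label{Lwave}
Let $Y$ be a spherical harmonic of degree $k$, and let
$$
F_Y(x)=\int_{\Sp}(x\cdot\xi-1)_+^s\,Y(\xi)\,d\xi,\qquad|x|>1.
$$
Then $F_Y=F[u_kY]$, where $u_k(\alpha)$ is a smooth non-zero solution of $\cL_ku=0$. If $s=k=1$, there is a second, linearly independent solution $v$ for which $F[vY]$ is a linear function of $x$.
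\end{lemma}

Let $Z(\tau)=\Lambda^{-1}\sin(\tau\Lambda)$. By the finite speed of propagation for the wave equation on the sphere, $Z(\tau)g(\theta)$ depends only on the values of $g$ within distance $\tau$ of $\theta$. In low dimensions more is true.

\begin{lemma}\label{Lpos}
Let $2\le d\le4$ and $0<\tau<\frac\pi2$. Then $Z(\tau)g(\theta)=\int M_\gamma g(\theta)\,d\nu_\tau(\gamma)$, where $M_\gamma g(\theta)$ is the mean of $g$ over the points at distance $\gamma$ from $\theta$, and $\nu_\tau$ is a non-zero positive measure on $[0,\tau]$.
\end{lemma}

Let $f$ be a bounded measurable function with compact support in the cylinder. Put
$$
T^+f(\alpha)=\int_\alpha^{\pi/2}Z(\beta-\alpha)f(\beta)\,d\beta,\qquad T^-f(\alpha)=\int_0^\alpha Z(\alpha-\beta)f(\beta)\,d\beta,
$$
\begin{equation}\label{series}
\psi^\pm=\sum_{j=0}^\infty(T^\pm q)^j\,T^\pm f.
\end{equation}
The operators $Z(\tau)$ and $Z'(\tau)$ are uniformly bounded on $L^2(\Sp)$. Hence these Volterra series converge in $C^1(I;L^2(\Sp))$ for every compact interval $I\subset(0,\frac\pi2)$. We have $\cL\psi^\pm=f$. The function $\psi^+$ vanishes for $\alpha$ near $\frac\pi2$, and $\psi^-$ vanishes for $\alpha$ near $0$.

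Our main tool is the following identity.

\begin{proposition}\label{Pkey}
Let $d\ge2$, and let $\phi$ be a bounded measurable function with compact support in $\{|x|>1\}$. Put
$$
G_Y(t)=\int_{\Sp}\int_{\R^d}\phi(x)\,(x\cdot\xi-t)_+^s\,Y(\xi)\,dx\,d\xi.
$$
Assume that $G_Y'(1)=0$ for every spherical harmonic $Y$. Assume also that $G_Y(1)=0$, except possibly when $s=1$ and $Y$ has degree one. Let $\psi^\pm$ be given by \eqref{series} with $f=\phi\,\omega\tan\alpha$, and let $\Psi=\psi^+-\psi^-$. Then
\begin{equation}\label{key}
\iint\phi\;\partial_\alpha(\omega\Psi)=0.
\end{equation}
\end{proposition}

\section{Proofs of Lemmas \ref{Llip}, \ref{Lwave}, \ref{Lpos} and Proposition \ref{Pkey}}\label{S3}

\subsection{Proof of Lemma \ref{Llip}}
We have $1/\rho_K(\theta)=\max\theta\cdot y$, where $y$ runs over the polar body of $K$, so that $|y|\le\kappa$. Hence $\alpha_K$ is the minimum of the functions $\arccos(\theta\cdot y)$, and
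$$
|\nabla\arccos(\theta\cdot y)|^2=\frac{|y|^2-(\theta\cdot y)^2}{1-(\theta\cdot y)^2}\le|y|^2\le\kappa^2.
$$
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{Lwave}}
Fix $\xi$, and put $z=\theta\cdot\xi-\cos\alpha$, $g(z)=z_+^s$ and $N(\alpha,\theta)=g(z)$. Then $(x\cdot\xi-1)_+^s=N\cos^{-s}\alpha$. We have
$$
|\nabla z|^2=\sin^2\alpha-z(z+2\cos\alpha),\qquad\Delta z=-(d-1)(z+\cos\alpha).
$$
Also $zg'=sg$ and $zg''=(s-1)g'$ in the sense of distributions. Therefore
\begin{align*}
N_{\alpha\alpha}-\Delta N&=z(z+2\cos\alpha)g''+\big((d-1)z+d\cos\alpha\big)g'\\
&=s(s+d-2)N+2p\cot\alpha\,N_\alpha.
\end{align*}
Since $p^2-s(s+d-2)=\frac{(d-2)^2}4$, the substitution $N=u\sin^p\alpha$ turns this equation into $\cL u=0$.

Now integrate against $Y(\xi)$. By the Funk--Hecke theorem we obtain $F_Y=F[u_kY]$, where $u_k\sin^p\alpha$ is a positive multiple of
$$
\int_0^\alpha(\cos\gamma-\cos\alpha)^sP_k(\cos\gamma)\sin^{d-2}\gamma\,d\gamma.
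$$
Here $P_k$ is the Legendre polynomial of dimension $d$, with $P_k(1)=1$. This integral is smooth in $\alpha$ and positive for small $\alpha$.

For $s=1$ the same computation applies to $g(z)=z$. Integrating $x\cdot\xi-1$ against a non-zero harmonic of degree one gives a non-zero linear function. It is not a multiple of $F_Y$, because $F_Y(x)\to0$ as $|x|\to1$. \qed

\subsection{Proof of Lemma \ref{Lpos}}
On harmonics of degree $k$ the operator $M_\gamma$ is multiplication by $P_k(\cos\gamma)$. For $d=2$ we have $P_k(\cos\gamma)=\cos k\gamma$, and we take $d\nu_\tau=d\gamma$. For $d=3$ we use the classical formula of Mehler and Dirichlet in its inverted form,
$$
\frac{\sin(k+\frac12)\tau}{k+\frac12}=\int_0^\tau\frac{P_k(\cos\gamma)\sin\gamma}{\sqrt{2(\cos\gamma-\cos\tau)}}\,d\gamma.
$$
For $d=4$ we have $P_k(\cos\gamma)=\frac{\sin(k+1)\gamma}{(k+1)\sin\gamma}$, and $\nu_\tau$ is the mass $\sin\tau$ at the point $\tau$. \qed

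\subsection{Proof of Proposition \ref{Pkey}}
Let $r=|x|$ and $E=r\partial_r$. Since $dx=r^d\tan\alpha\,d\alpha\,d\theta$ and $r^dF[u]=\omega u$, we have
\begin{equation}\label{change}
\int\phi\,F[u]\,dx=\iint fu,\qquad \int\phi\,(E+d)F[u]\,dx=\iint\phi\,\partial_\alpha(\omega u).
\end{equation}
For $t$ near $1$ we have $G_Y(t)=t^s\int\phi(x)F_Y(x/t)\,dx$, so
\begin{equation}\label{GY}
G_Y(1)=\int\phi\,F_Y\,dx,\qquad G_Y'(1)=-\int\phi\,(E-s)F_Y\,dx.
\end{equation}
Expand $f$, $\psi^\pm$ and $\Psi$ in a real orthonormal basis of spherical harmonics $Y$, with coefficients $f_Y(\alpha)$, $\psi_Y^\pm(\alpha)$ and $\Psi_Y(\alpha)$. Fix $Y$ of degree $k$. Then $\cL_k\psi^\pm_Y=f_Y$ and $\cL_k\Psi_Y=0$.

The product $\psi_Y^+\psi_Y^-$ has compact support, so two integrations by parts give $\int\psi_Y^+\cL_k\psi_Y^-\,d\alpha=\int\psi_Y^-\cL_k\psi_Y^+\,d\alpha$. This says that $\int f_Y\Psi_Y\,d\alpha=0$, i.e.,
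\begin{equation}\label{one}
\int\phi\,F[\Psi_YY]\,dx=0.
\end{equation}
We claim that also
\begin{equation}\label{two}
\int\phi\,(E-s)F[\Psi_YY]\,dx=0.
\end{equation}

Suppose that $G_Y(1)=0$. By \eqref{change} and \eqref{GY} this means that $\int f_Yu_k\,d\alpha=0$. The Wronskian $(\psi_Y^+)'u_k-\psi_Y^+u_k'$ has derivative $f_Yu_k$ and vanishes near $\frac\pi2$. Hence it also vanishes near $0$, where $\psi_Y^+=\Psi_Y$. Thus $\Psi_Y$ is a multiple of $u_k$, and \eqref{two} follows from $G_Y'(1)=0$.

In the remaining case $s=k=1$. By Lemma \ref{Lwave}, $F[\Psi_YY]$ is then a multiple of $F_Y$ plus a linear function. Linear functions are annihilated by $E-1$, so \eqref{two} again follows from $G_Y'(1)=0$.

By \eqref{one}, \eqref{two} and \eqref{change}, we have $\iint\phi\,\partial_\alpha(\omega\Psi_YY)=0$ for every $Y$. The series $\sum\Psi_YY$ and its derivative in $\alpha$ converge in $L^2$ on the support of $\phi$. Summing over $Y$ we obtain \eqref{key}. \qed

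\section{Proofs of Theorems \ref{T1}, \ref{T2} and Corollary \ref{C1}}\label{S4}

\subsection{Proof of Theorem \ref{T1}}
Let $\phi=1_K-1_{K'}$. Take $s=0$ in case (a) and $s=1$ in case (b). In case (b) we have $W_K(\xi,1)=W_{K'}(\xi,1)$, since $W_K$ is the volume of the cap times the distance from its center of mass to the hyperplane. So, by \eqref{WVA}, in both cases $G_Y(1)=G_Y'(1)=0$ for all $Y$, and Proposition \ref{Pkey} applies.

Since $\psi^\pm$ and $\partial_\alpha\psi^\pm$ are locally square integrable, we may assume that $\psi^\pm(\cdot,\theta)$ are locally absolutely continuous for almost every $\theta$. Integrating in $\alpha$, we write \eqref{key} as
\begin{equation}\label{bdry}
\int_{\Sp}(\omega\Psi)(\alpha_K(\theta),\theta)\,d\theta=\int_{\Sp}(\omega\Psi)(\alpha_{K'}(\theta),\theta)\,d\theta.
\end{equation}

Consider the region $\Omega=\{\alpha>\alpha_{K'}(\theta)\}$, which is the exterior of $K'$. By Lemma \ref{Llip}, if $(\alpha,\theta)\in\Omega$ and $\textrm{dist}(\theta,\theta')\le\beta-\alpha$, then $(\beta,\theta')\in\Omega$. So, by Lemma \ref{Lpos}, the operator $T^+$ preserves the property of being non-negative almost everywhere in $\Omega$. Multiplication by $q$ does the same. Since $f\ge0$ in $\Omega$, all terms of \eqref{series} are non-negative there, and
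\begin{equation}\label{lower}
\psi^+\ge T^+f\ge0\quad\textrm{outside }K'.
\end{equation}
We also have $f\le0$ outside $K$, $f\le0$ inside $K'$, and $f\ge0$ inside $K$. The same argument, with $T^-$ in place of $T^+$ for the two interior regions, gives
$$
\psi^+\le0\ \textrm{ outside }K,\qquad\psi^-\le0\ \textrm{ inside }K',\qquad\psi^-\ge0\ \textrm{ inside }K.
$$
For almost every $\theta$ these inequalities extend to the boundaries by continuity in $\alpha$. Therefore
\begin{equation}\label{signs}
\Psi\ge\psi^+\ge0\ \textrm{ on }\partial K',\qquad\Psi\le0\ \textrm{ on }\partial K.
\end{equation}

Suppose that $K\ne K'$. Exchanging the bodies if necessary, we may assume that $\alpha_K(\theta_0)>\alpha_{K'}(\theta_0)$ for some $\theta_0$. Near the point $(\alpha_{K'}(\theta_0),\theta_0)$, the function $f$ is bounded below in $\Omega$ by a positive constant. By Lemma \ref{Lpos}, the same holds for $T^+f$ in a smaller neighborhood. Now \eqref{lower} and \eqref{signs} show that the right-hand side of \eqref{bdry} is positive, while the left-hand side is non-positive. This contradiction proves the theorem. \qed

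\subsection{Proof of Theorem \ref{T2}}
Take the given point as the origin. Then $|t(\xi)|$ is constant, and so is $t(\xi)$, by continuity. Also $\Phi(\xi)=a_0+z\cdot\xi$.

If $t=0$, then $K=-K$ by (F1). Hence $\Phi=W_K(\cdot,0)$ is even, so it is constant, and $K$ is a ball by (F2). If $t<0$, we pass to the complementary caps. This changes the sign of $t$ and preserves the form of $\Phi$, because
$$
\Phi(-\xi,\vol_d(K)-\delta)=\Phi(\xi,\delta)-\vol_d(K)\,\cC(K)\cdot\xi.
$$
After a dilation we may thus assume that $t=1$. The cutting hyperplanes meet the interior of $K$, so $B\subset\kappa K$ for some $\kappa<1$, and
\begin{equation}\label{data}
V_K(\xi,1)=\delta,\qquad W_K(\xi,1)=a_0-\delta+z\cdot\xi.
\end{equation}
Let $g_\varepsilon$ be the rotation through the angle $\varepsilon$ in a fixed two-dimensional subspace. It is enough to prove that $g_\varepsilon K=K$ for all $\varepsilon$. We compare $K$ with $g_\varepsilon K$ for small $\varepsilon>0$, using an energy estimate in place of Lemma \ref{Lpos}.

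\smallskip
{\it Step 1. Smoothing.} Let $s=1$ and $\phi_\varepsilon=1_{g_\varepsilon K}-1_K$. By \eqref{WVA} and \eqref{data}, $\phi_\varepsilon$ satisfies the hypotheses of Proposition \ref{Pkey}. Let $\phi$ be an average of rotations of $\phi_\varepsilon$, taken with a smooth probability density on $SO(d)$ whose support moves the points of $\Sp$ by at most $\varepsilon$. Then $\phi$ satisfies the same hypotheses, $|\phi|\le1$, and all derivatives of $\phi$ in $\theta$ are bounded. Consequently, the corresponding functions $\psi^\pm$ have locally bounded second derivatives.

Averaging $\alpha_K$ in the same way, we obtain from Lemma \ref{Llip} a smooth function $a(\theta)$ with $|a-\alpha_K|\le\varepsilon$ and $|\nabla a|\le\kappa$. Put $\tau=\alpha-a(\theta)$. Then $\phi$ is supported in $\{|\tau|\le3\varepsilon\}$. By the finite speed of propagation and \eqref{series}, $\psi^+=0$ for $\tau\ge3\varepsilon$ and $\psi^-=0$ for $\tau\le-3\varepsilon$.

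Fix $\tau_0>0$ such that $\{|\alpha-\alpha_K|\le2\tau_0\}$ is a compact part of the cylinder, and let $3\varepsilon<\tau_0/2$. From now on $|\tau|\le\tau_0$, and the constants depend neither on $\varepsilon$ nor on the averaging.

\smallskip
{\it Step 2. Energy.} For $\psi=\psi^\pm$ put $Q=\frac12(\psi_\alpha^2+|\nabla\psi|^2+\psi^2)$ and
$$
e^\pm(\tau)=\int_{\Sp}\cot\alpha\,\big(Q+\psi_\alpha\,\nabla\psi\cdot\nabla a\big)\Big|_{\alpha=a(\theta)+\tau}\,d\theta.
$$
Since $|\nabla a|\le\kappa<1$, this quantity is comparable to the integral of $Q$ over the same graph. We have
$$
\partial_\alpha(Q\cot\alpha)-\textrm{div}(\cot\alpha\,\psi_\alpha\nabla\psi)=\cot\alpha\,\psi_\alpha(\psi_{\alpha\alpha}-\Delta\psi+\psi)-\frac{Q}{\sin^2\alpha}.
$$
For a vector field $X(\alpha,\theta)$ tangent to $\Sp$, the divergence theorem gives $\int\textrm{div}X\,d\theta=-\frac d{d\tau}\int X\cdot\nabla a\,d\theta$, where both integrands are taken at $\alpha=a(\theta)+\tau$. Using $\cL\psi=f$, we obtain
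\begin{equation}\label{energy}
\frac{de^\pm}{d\tau}=\int_{\Sp}f\cot\alpha\;\psi^\pm_\alpha\Big|_{\alpha=a(\theta)+\tau}\,d\theta+O(e^\pm).
\end{equation}
In particular, $|de^\pm/d\tau|\le C(e^\pm+\sqrt{e^\pm})$. Since $e^\pm(\pm3\varepsilon)=0$, Gronwall's inequality gives $e^\pm\le C\varepsilon^2$ for $|\tau|\le3\varepsilon$. Integrating $\psi^\pm_\alpha$ in $\alpha$, we see that for these $\tau$ the $L^2$-norm of $\psi^\pm$ on the graph is $O(\varepsilon^2)$.

\smallskip
{\it Step 3. Application of the identity.} Since $\phi\,\omega=f\cot\alpha$, identity \eqref{key} reads
$$
\iint f\cot\alpha\,(\psi^+_\alpha-\psi^-_\alpha)=-\iint\phi\,\omega'\,\Psi=O(\varepsilon^3).
$$
By \eqref{energy}, the left-hand side equals $-e^+(-3\varepsilon)-e^-(3\varepsilon)+O(\varepsilon^3)$. Both energies are non-negative, so $e^+(-3\varepsilon)=O(\varepsilon^3)$. For $\tau<-3\varepsilon$ we have $f=0$, and \eqref{energy} gives $e^+(\tau)=O(\varepsilon^3)$. Together with Step 2, this shows that the norm of $\psi^+$ in $L^2(\{|\tau|\le\tau_0\})$ is $O(\varepsilon^{3/2})$.

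Hence, for a fixed smooth function $u$ supported in $\{|\alpha-\alpha_K|<\tau_0/2\}$,
$$
\int\phi\,F[u]\,dx=\iint fu=\iint\psi^+\cL u=O(\varepsilon^{3/2}).
$$
Letting the averaging density concentrate at the identity, we may replace $\phi$ by $\phi_\varepsilon$. Every smooth function $v$ on $\R^d$ agrees near $\partial K$ with some such $F[u]$. So the smooth function $J(\varepsilon)=\int_{g_\varepsilon K}v\,dx$ satisfies $J'(0)=0$. Applying this to the functions $v\circ g_\sigma$, $\sigma\in\R$, we see that $J$ is constant. Since $v$ is arbitrary, $g_\varepsilon K=K$. \qed

\subsection{Proof of Corollary \ref{C1}}
Let $\cC(K)=0$, and let $K$ float in equilibrium in every orientation at distinct levels $\delta_n\to\delta_0$. Then each function $\Phi(\cdot,\delta_n)$ is constant on $\Sp$. Since $\Phi(-\xi,\vol_d(K)-\delta)=\Phi(\xi,\delta)$, we may assume that $\delta_0<\vol_d(K)$.

If $\delta_0=0$, then $\Phi(\cdot,\delta_n)/\delta_n$ tends to the support function of $K$, which is therefore constant. If $\delta_0>0$, then $\Phi(\cdot,\delta_0)$ is constant, and so is
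$$
t(\xi,\delta_0)=\lim_{n\to\infty}\frac{\Phi(\xi,\delta_n)-\Phi(\xi,\delta_0)}{\delta_n-\delta_0}.
$$
It remains to apply Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

Let $\rho_\xi$ be the radial function of $(K\cap H(\xi))-m(\xi)$, extended to $\xi^\perp\setminus\{0\}$ as a function homogeneous of degree $-1$. By assumption, $\rho_\xi^{d+1}(w)+\rho_\xi^{d+1}(-w)=c(\xi)$ for all unit vectors $w\in\xi^\perp$. Passing to polar coordinates in \eqref{Dupin}, we see that $D^2\Phi|_{\xi^\perp}$ is the identity multiplied by $c(\xi)$ and by a positive dimensional constant. By Lemma \ref{Lumb}, $c(\xi)$ is constant. After a dilation,
\begin{equation}\label{equi}
\rho_\xi^{d+1}(w)+\rho_\xi^{d+1}(-w)=2,\qquad\xi\in\Sp,\quad w\in\Sp\cap\xi^\perp.
\end{equation}
We call $\xi$ {\it round} if $\rho_\xi=1$ on $\Sp\cap\xi^\perp$. By \eqref{equi}, this holds whenever $\rho_\xi$ is even.

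Let $\ell(y,w)$ be the distance from an interior point $y$ of $K$ to $\partial K$ in the direction $w\in\Sp$. This function is locally Lipschitz, and $\rho_\xi(w)=\ell(m(\xi),w)$. Computing $m(\xi')$ in polar coordinates about the projection of $m(\xi)$ onto $H(\xi')$, for $\xi'$ near $\xi$, we see that $m$ is Lipschitz. By \eqref{Dupin}, for almost every $\xi$ its derivative is the symmetric operator $R=D^2t(\xi)$, which maps $\xi^\perp$ to itself.

\smallskip
{\it Step 1. If $R$ exists at $\xi$ and $R\ne0$, then $\xi$ is round.}
The function $\sigma(z)=\rho_\xi^d(z)-\rho_\xi^d(-z)$ is odd and locally Lipschitz on $\xi^\perp\setminus\{0\}$, and it tends to $0$ at infinity. We have to show that $\sigma=0$.

Let $w\in\xi^\perp$ be a unit vector such that $\rho_\xi$ is differentiable at $\pm w$, and let $v$ be a unit vector orthogonal to $\xi$ and $w$. For small $y\in\xi^\perp$ the number $\ell=\ell(m(\xi)+y,w)$ solves the equation $\rho_\xi(y+\ell w)=1$. Hence
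$$
\ell=\rho_\xi(w)+\frac{y\cdot\nabla\rho_\xi(w)}{\rho_\xi(w)}+o(|y|),
$$
where the gradient is taken in $\xi^\perp$. Put $\xi_\varepsilon=\xi\cos\varepsilon+v\sin\varepsilon$. Then $w\perp\xi_\varepsilon$ and $m(\xi_\varepsilon)=m(\xi)+\varepsilon Rv+o(\varepsilon)$. Since $Rv\in\xi^\perp$ and $\ell$ is Lipschitz, we obtain
\begin{equation}\label{deriv}
\frac d{d\varepsilon}\,\rho_{\xi_\varepsilon}^{d+1}(w)\Big|_{\varepsilon=0}=\frac{d+1}d\;Rv\cdot(\nabla\rho_\xi^d)(w).
\end{equation}
The same formula holds for $-w$. Adding the two and using \eqref{equi}, we get $Rv\cdot\nabla\sigma(w)=0$.

By homogeneity it follows that $\nabla\sigma(z)\cdot RSz=0$ for almost every $z$ and for every skew-symmetric operator $S$ on $\xi^\perp$. So $\sigma$ is invariant under all the flows $e^{\tau RS}$, $\tau\in\R$.

If $R$ is definite on $\xi^\perp$, these flows generate the rotation group of the quadratic form $z\cdot R^{-1}z$. As $\dim\xi^\perp\ge2$, this group takes each $z$ to $-z$. Since $\sigma$ is odd, $\sigma=0$.

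Otherwise $R$ has two eigenvalues with $r_1\ne0$ and $r_1r_2\le0$. In an orthonormal basis of eigenvectors, one of the flows is $\dot z_1=r_1z_2$, $\dot z_2=-r_2z_1$, the other coordinates being fixed. Almost all of its orbits are unbounded, and again $\sigma=0$.

\smallskip
{\it Step 2. Every direction is round.}
Suppose not, and let $U$ be a connected component of the open set of non-round directions. By Step 1, $m$ is constant on the closure of $U$. Take this point as the origin, so that $H(\xi)=\xi^\perp$ on the closure of $U$.

Call $\theta\in\Sp$ {\it bad} if $\rho_K(\theta)\ne1$. The boundary points of $U$ are round, so none of them is orthogonal to a bad direction. Thus, for a bad $\theta$, the connected set $\Sp\cap\theta^\perp$ either lies in $U$ or does not meet $U$. The first alternative holds for some bad $\theta$, since the directions in $U$ are not round. Any two great subspheres $\Sp\cap\theta^\perp$ intersect, so the first alternative holds for all bad $\theta$.

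It follows that $K\cap\xi^\perp$ is a unit ball centered at the origin for every $\xi\notin U$. Hence all sections $K\cap\xi^\perp$ have their centers of mass at the origin. The gradient of $V_K(\xi,0)$ in $\xi$ is $\int_{K\cap\xi^\perp}x\,dx=0$, so $K=-K$ by (F1). Then $\rho_\xi$ is even for $\xi\in U$, which is a contradiction.

\smallskip
{\it Step 3. Conclusion.}
Now $\rho_\xi(z)=1/|z|$ for all $\xi$, and \eqref{deriv} gives $Rv\cdot w=0$ for all orthogonal $v,w\in\xi^\perp$. So $R$ is a multiple of the identity on $\xi^\perp$ for almost every $\xi$. By Lemma \ref{Lumb}, after a translation we have $t(\xi)=t_0|\xi|$ and $m(\xi)=t_0\xi$. Therefore $\partial K$ contains all points $t_0\xi+w$ with orthogonal unit vectors $\xi$ and $w$. These points form the sphere of radius $\sqrt{1+t_0^2}$, and $K$ is a ball. \qed

\section{Appendix: proof of Lemma \ref{Lumb}}

Let $\nabla^2$ denote the Hessian on $\Sp$. Then $D^2h|_{\xi^\perp}=\nabla^2h+h\,\textrm{Id}$, so the trace-free part of $\nabla^2h$ vanishes almost everywhere. Write $h=\sum h_k$ on $\Sp$, where $h_k$ is a spherical harmonic of degree $k$, and put $\lambda_k=k(k+d-2)$. Since $h$ has bounded second derivatives, Bochner's formula
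$$
\int_{\Sp}|\nabla^2h|^2=\int_{\Sp}(\Delta h)^2-(d-2)\int_{\Sp}|\nabla h|^2
$$
applies, and it gives
$$
0=\int_{\Sp}\Big|\nabla^2h-\frac{\Delta h}{d-1}\,\textrm{Id}\Big|^2=\frac{d-2}{d-1}\sum_k\lambda_k(\lambda_k-d+1)\int_{\Sp}h_k^2.
$$
The coefficients vanish for $k\le1$ and are positive for $k\ge2$. Hence $h=h_0+h_1$ on $\Sp$. \qed

\end{document}
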